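\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{A Lower Bound of Two Thirds in the\\ Symmetric Subset Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{{\mathbb R}}
\newcommand{\e}{\varepsilon}
\newcommand{\De}{\Delta(\varepsilon)}
\newcommand{\ff}{f\ast f}
\newcommand{\ffi}{\|\ff\|_\infty}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Y}{{\mathcal Y}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\maketitle

\begin{abstract}
Let $\De$ be the infimum, over subsets of $[0,1]$ of measure $\e$, of the measure of the largest
subset invariant under a reflection. Martin and O'Bryant proved that $\De>0.59\e^2$, and the best
constant obtained since then is $0.64685$. We prove that $\De\ge\frac23\e^2$ for all $0<\e\le1$.
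The underlying analytic statement is that $\ffi\ge\frac43$ for every probability density $f$ on
$[-\frac14,\frac14]$, which improves the bound $1.2937$ of Kim and Pilanci. Our proof keeps track
of the phases of three Fourier coefficients and controls all the others by logarithmic energy. It
ends with five explicit quadratic inequalities in two variables, which can be checked with a pocket
calculator.

As a consequence, a subset of $\{1,2,\dots,n\}$ in which no integer has more than $g$ ordered
representations as a sum of two elements has cardinality at most $\sqrt{3gn/2}$.
\end{abstract}

\noindent {\bf AMS MSC (2020):}
\begin{itemize}
\item 05D99 Extremal Combinatorics,
\item 42A85 Convolution and Factorization,
\item 11B83 Special Sequences.
\end{itemize}

\tableofcontents

\section{Introduction}

Call a set of real numbers {\em symmetric} if some reflection $x\mapsto c-x$ maps it onto itself.
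The largest subset of $A$ fixed by this reflection is $A\cap(c-A)$. Writing $\lambda$ for Lebesgue
measure, we study the function
\begin{equation}\label{De.def}
\De:=\inf\Big\{\sup_{c\in\R}\lambda\big(A\cap(c-A)\big)\colon\quad
 A\subseteq[0,1),\ \lambda(A)=\e\Big\}.
\end{equation}
An average over $c$ shows that $\De\ge\frac12\e^2$. The main theorem of Martin and O'Bryant
\cite[Theorem 1.2]{MO07} contains the lower bounds
$$
\De\ge0.591389\,\e^2\qquad\text{and}\qquad\De\ge0.5546\,\e^2+0.088079\,\e^3.
$$
It also shows that $\De=2\e-1$ for $\e\ge\frac{11}{16}$, and that $\De\le\frac{96}{121}\e^2$ for
smaller $\e$. Part (i) of the following theorem supersedes both of the displayed bounds for
every~$\e$.

\begin{thm}\label{Delta.thm}
The following inequalities hold.
\renewcommand{\theenumi}{\roman{enumi}}
\begin{enumerate}
\item $\De\ge\frac23\e^2$ for all $0<\e\le1$; in particular, $\Delta(\frac12)\ge\frac16$.
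\item $\De>2\e-1$ for $0<\e<\frac12(3-\sqrt3)\doteq0.63397$.
\end{enumerate}
\end{thm}

We deduce Theorem~\ref{Delta.thm} from an inequality for autoconvolutions. Both results are proved
in Section~\ref{full.section}.

\begin{thm}\label{conv.thm}
Let $f$ be a real integrable function, supported on $[-\frac14,\frac14]$, with $\int f=1$ and
$\ff\ge0$. Then $\ffi\ge\frac43$.
\end{thm}

Let $C$ denote the infimum of $\ffi$ over the nonnegative functions $f$ of this kind. Every lower
bound for $C$ gives a lower bound for $\De$, through $\De\ge\frac C2\e^2$. The bound $C\ge1.182778$
of \cite{MO07} was raised to $1.262$ by Martin and O'Bryant \cite{MO09}, using a method of Yu
\cite{Yu}, and then to $1.2748$ by Matolcsi and Vinuesa \cite{MV}. Cloninger and Steinerberger
\cite{CS} reached $1.28$ by a large computer search, and Ivanisvili and Xie \cite{IX} refined their
estimate slightly. The best previous bound that we know of is $C\ge1.2937$, which Kim and Pilanci
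\cite{KP} obtained from a semidefinite program. In the other direction, computer-generated step
functions show that $C<1.5029$; see \cite{TTT} and \cite[Table 2]{KP}. We now have
$$
\tfrac43\le C<1.5029.
$$
We do not determine $C$, and we do not improve any of the known upper bounds for $C$ or $\De$.

The problem has a discrete counterpart. A set $S$ of integers is a {\em $B^\ast[g]$ set} if every
integer has at most $g$ representations $s_1+s_2$ with $(s_1,s_2)\in S\times S$, and $R(g,n)$
denotes the largest size of such a subset of $\{1,\dots,n\}$. In Section~\ref{Bg.section} we show
that
$$
R(g,n)\le\sqrt{3gn/2}<1.22475\sqrt{gn}
$$
for all $g$ and $n$. The corresponding constants from \cite{MO07} and \cite{KP} are $1.30036$ and
$1.2434$. Likewise, Schinzel and Schmidt \cite{SS} asked for the supremum of $\|\ff\|_1/\ffi$ over
nonnegative $f$ supported on $[0,1]$. This supremum is $2/C$, so it is at most $\frac32$.

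Several of our ingredients come from earlier work. The inequality $\|\ff\|_2^2\le\ffi$ and the
bound for a single Fourier coefficient appear in Green \cite{Green} and in \cite{MO07}. Adding
$|\hat f|^2$ to $\Re\hat f^{\,2}$ in order to isolate $(\Re\hat f)^2$ is the idea of Yu that drives
\cite{MO09} and \cite{MV}. Kim and Pilanci combine the $L^2$ inequality with the nonnegativity of
$\ffi-\ff$ in a convex relaxation. Splitting into cases according to low Fourier coefficients is a
device used by White \cite{White.overlap} for the minimum overlap problem.

What we add is the use of phases. The function $\ffi-\ff$ is nonnegative and bounded, and its
Fourier coefficients are, up to sign, the squares of those of $f$. This restricts the {\em squares}
of the first three coefficients of $f$. The support of $f$ imposes nearly linear relations on the
coefficients {\em themselves}. We show that the two sets of restrictions are incompatible when
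$\ffi\le\frac43$.

\section{Lower Bounds for $\De$}

Section~\ref{notation.section} reduces Theorem~\ref{conv.thm} to the nonexistence of a certain
smooth function. In Section~\ref{support.section} we use the support of this function to bound the
tail of its Fourier series from below, in terms of the first three coefficients. In
Section~\ref{useful.section} we use the bounds on its autoconvolution to get inequalities in the
opposite direction. These are combined in Section~\ref{main.section} into five inequalities in two
real variables, and Section~\ref{full.section} shows that the five have no common solution in the
relevant range. Section~\ref{choice.section} explains where the numerical parameters come from.

\subsection{Notation}\label{notation.section}

We call a real function $f$ {\em admissible} if it is smooth, has compact support in
$(-\frac14,\frac14)$, and satisfies $\int f=1$ and $0\le\ff\le\frac43$.

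\begin{lem}\label{smooth.lem}
If Theorem~\ref{conv.thm} is false, then an admissible function exists.
\end{lem}

\begin{proof}
Let $f$ be a counterexample, and choose $\kappa>1$ with $\kappa\ffi\le\frac43$. Let $\phi$ be a
smooth probability density supported on $[-\delta,\delta]$, where $1+4\delta<\kappa$. The function
$\kappa\,(f\ast\phi)(\kappa t)$ is smooth, has integral $1$, and has compact support in
$(-\frac14,\frac14)$. Its autoconvolution is $\kappa\,(\ff\ast\phi\ast\phi)(\kappa t)$, which lies
between $0$ and $\frac43$.
\end{proof}

Until Section~\ref{full.section}, $f$ is a fixed admissible function. We regard $f$ and $\ff$ as
functions of the angle $\theta=2\pi t\in[-\pi,\pi]$, extended periodically, so that $f$ lives on
the arc $|\theta|<\frac\pi2$. Write $\av{W}:=\frac1{2\pi}\int_{-\pi}^{\pi}W(\theta)\,d\theta$. For
$j\ge1$ set
$$
F_j:=\av{fe^{ij\theta}}=x_j+iy_j,
$$
and
$$
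d_j:=|F_j|^2=x_j^2+y_j^2,\qquad \rho_j:=\Re F_j^2=x_j^2-y_j^2,\qquad
\sigma_j:=\Im F_j^2=2x_jy_j.
$$
The coefficients beyond the third enter only through the two sums
$$
X:=\sum_{j\ge4}\frac{x_j^2}j\qquad\text{and}\qquad Y:=\sum_{j\ge4}\frac{y_j^2}j.
$$
Finally, put $r(\theta):=\frac43-(\ff)(\theta+\pi)$. Since $\av{(\ff)e^{ij\theta}}=F_j^2$, we have
\begin{equation}\label{r.eq}
0\le r\le\tfrac43,\qquad \av r=\tfrac13,\qquad
R_j:=\av{re^{ij\theta}}=(-1)^{j+1}F_j^2\quad(j\ge1).
\end{equation}

\subsection{Two Consequences of the Support}\label{support.section}

The first lemma is a form of the classical computation of logarithmic energy on a circular arc
(see \cite{ST} for background).

\begin{lem}\label{even.lem}
There are real numbers $u,v,w$ such that
\begin{equation}\label{uvw.eq}
x_1=\frac12+\frac u2,\qquad x_2=-\frac14+u+\frac v4,\qquad
x_3=-\frac14+\frac{3u}8+\frac{3v}4+\frac w8
\end{equation}
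and
$$
X\ge\frac{\log2}2+u^2+\frac{v^2}2+\frac{w^2}3-x_1^2-\frac{x_2^2}2-\frac{x_3^2}3.
$$
\end{lem}

\begin{proof}
The equation $\sin\frac\psi2=\sqrt2\sin\frac\theta2$ defines a diffeomorphism $\theta\mapsto\psi$
from $(-\frac\pi2,\frac\pi2)$ onto $(-\pi,\pi)$, under which $\cos\psi=2\cos\theta-1$. Let
$m_n:=\av{f\cos n\psi}$ and $(u,v,w):=(m_1,m_2,m_3)$. Integrating the identities
\begin{align*}
\cos\theta&=\tfrac12+\tfrac12\cos\psi,\\
\cos2\theta&=-\tfrac14+\cos\psi+\tfrac14\cos2\psi,\\
\cos3\theta&=-\tfrac14+\tfrac38\cos\psi+\tfrac34\cos2\psi+\tfrac18\cos3\psi
\end{align*}
against $f$ gives Eq.~\eqref{uvw.eq}.

The Fourier series $\sum_{j\ge1}j^{-1}\cos j\theta=-\log|2\sin\frac\theta2|$ shows that
$$
\sum_{j\ge1}\frac{\cos j\theta\,\cos j\theta'}j=-\tfrac12\log|2(\cos\theta-\cos\theta')|,
$$
with convergence in $L^2$ of the two variables. The same holds with $\psi,\psi'$ in place of
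$\theta,\theta'$, and $\cos\psi-\cos\psi'=2(\cos\theta-\cos\theta')$. The measure $f\,d\theta$ has a
bounded density in either coordinate, so we may integrate both expansions against
$f(\theta)f(\theta')$ term by term. The result is
$$
\sum_{j\ge1}\frac{x_j^2}j=\frac{\log2}2+\sum_{n\ge1}\frac{m_n^2}n,
$$
and we discard the terms with $n\ge4$.
\end{proof}

For the imaginary parts we use the conformal invariance of the Dirichlet integral, as in the area
method for univalent functions.

\begin{lem}\label{odd.lem}
We have $Y\ge\Y$, where
$$
\Y:=\frac{187}{21}y_1^2+\frac{77}6y_2^2+\frac{769}{189}y_3^2
-\frac{64}3y_1y_2+\frac{736}{63}y_1y_3-\frac{128}9y_2y_3.
$$
\end{lem}

\begin{proof}
Define $\Psi$ on the unit disc by $|\Psi|<1$ and $\Psi+\Psi^{-1}=-2(z+z^{-1})-2$. The right side
maps the disc conformally onto the complement of $[-6,2]$ in the Riemann sphere. Hence $\Psi$ maps
the disc conformally onto the disc slit along $(-1,2\sqrt2-3]$, and it extends continuously to the
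boundary. For $|\theta|\le\frac\pi2$ we have $-4\cos\theta-2\le-2$, and so $\Psi(e^{i\theta})$ is
real. The Taylor coefficients of $\Psi$ are real, and
$$
\Psi=-\tfrac12z+\tfrac12z^2-\tfrac18z^3+\cdots,\qquad
\Psi^2=\tfrac14z^2-\tfrac12z^3+\cdots,\qquad \Psi^3=-\tfrac18z^3+\cdots.
$$

For power series with real coefficients, let
$$
[p,q]:=\sum_{j\ge1}jp_jq_j=\frac1\pi\iint_{|z|<1}p'\,\overline{q'}.
$$
The slit has area zero, so a change of variables gives $[\Psi^m,\Psi^n]=[z^m,z^n]$. This is $n$ if
$m=n$, and $0$ otherwise. Given $\xi\in\R^3$, put $p:=\xi_1z+\xi_2z^2+\xi_3z^3$ and
$$
b(z)=\sum_{j\ge1}b_jz^j:=p-\sum_{n=1}^3\frac{[p,\Psi^n]}n\,\Psi^n.
$$
Then
$$
[b,b]=\xi_1^2+2\xi_2^2+3\xi_3^2-\big(\tfrac12\xi_1-\xi_2+\tfrac38\xi_3\big)^2
-\tfrac12\big(\tfrac12\xi_2-\tfrac32\xi_3\big)^2-\tfrac13\big(\tfrac38\xi_3\big)^2=\xi^{T}G\xi,
$$
where
$$
G=\frac1{16}\begin{pmatrix}12&8&-3\\8&14&12\\-3&12&27\end{pmatrix},\qquad
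G^{-1}=\frac1{189}\begin{pmatrix}1872&-2016&1104\\-2016&2520&-1344\\1104&-1344&832\end{pmatrix}.
$$

On the support of $f$ we have $\Im b(e^{i\theta})=\Im p(e^{i\theta})$. Integrating against $f$
gives $\sum_{j\ge1}b_jy_j=\xi^Ty$, where $y:=(y_1,y_2,y_3)^T$. Therefore
$$
2\,\xi^Ty=2\sum_{j\ge1}b_jy_j\le\xi^TG\xi+\sum_{j\ge1}\frac{y_j^2}j.
$$
The choice $\xi=G^{-1}y$ yields $\sum_{j\ge1}y_j^2/j\ge y^TG^{-1}y$. Now subtract
$y_1^2+\frac12y_2^2+\frac13y_3^2$ from both sides.
\end{proof}

\subsection{Some Useful Inequalities}\label{useful.section}

We turn to the consequences of $0\le\ff\le\frac43$.

\begin{lem}\label{tail.lem}
We have
\begin{gather}
X+Y+d_1^2+d_2^2+d_3^2\le0.23763,\label{B.eq}\\
0.81(X-Y)+0.39\rho_1+0.33\rho_2+0.26\rho_3\le0.06915.\label{L.eq}
\end{gather}
\end{lem}

\begin{proof}
By Parseval's identity, $1+2\sum_{j\ge1}d_j^2=\av{(\ff)^2}\le\frac43\av{\ff}=\frac43$. For $j\ge4$
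we use $d_j^2\ge d_j/j-1/(4j^2)$. The left side of \eqref{B.eq} is therefore at most
$$
\frac16+\frac14\Big(\frac{\pi^2}6-\frac{49}{36}\Big)=0.237622\ldots.
$$

Next let $L(\theta):=-\frac12\log(2+2\cos\theta)=\sum_{j\ge1}(-1)^jj^{-1}\cos j\theta$. By
Eq.~\eqref{r.eq},
$$
\av{rL}=-\rho_1-\tfrac12\rho_2-\tfrac13\rho_3-(X-Y).
$$
Write $2+2\cos\theta=3(1+s)$. The inequality $\log(1+s)\le s-\frac12s^2+\frac13s^3$, valid for
$s>-1$, becomes
$$
L(\theta)\ge\frac{95}{324}-\frac{\log3}2-\frac{14}{27}\cos\theta+\frac5{54}\cos2\theta
-\frac1{81}\cos3\theta.
$$
Multiplying by $r\ge0$ and averaging, we find that
$$
X-Y+\frac{13}{27}\rho_1+\frac{11}{27}\rho_2+\frac{26}{81}\rho_3
\le\frac13\Big(\frac{\log3}2-\frac{95}{324}\Big)=0.085365\ldots.
$$
Multiplication by $0.81$ gives \eqref{L.eq}.
\end{proof}

The remaining inequalities involve no tails. They all come from the basic estimate of Markov's
moment problem \cite{KN}: since $0\le r\le\frac43$, every real integrable $W$ satisfies
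\begin{equation}\label{markov.eq}
\av{rW}\ge\tfrac43\av{\min(W,0)}.
\end{equation}
The first bound in the next lemma is a case of Green's lemma \cite{Green}; see also
\cite[Lemma 2.14]{MO07}.

\begin{lem}\label{simple.lem}
For every $j\ge1$ we have $d_j\le\frac{2\sqrt2}{3\pi}$, and hence $|y_j|<0.55$. Moreover,
\begin{equation}\label{A.eq}
1.44\rho_1+0.8\rho_2+0.25\rho_3\le0.29667.
\end{equation}
\end{lem}

\begin{proof}
Taking $W=2^{-1/2}-\cos(j\theta-\arg R_j)$ in \eqref{markov.eq} gives
$\frac13\,2^{-1/2}-d_j\ge\frac43\,2^{-1/2}(\frac14-\frac1\pi)$. That is,
$d_j\le\frac{2\sqrt2}{3\pi}=0.3001\ldots<0.55^2$. For \eqref{A.eq}, take the nonnegative function
$$
W=(1-\cos\theta)(\cos\theta-0.3)^2=0.89-1.44\cos\theta+0.8\cos2\theta-0.25\cos3\theta
$$
and use Eq.~\eqref{r.eq}.
\end{proof}

The next family of inequalities is the one that sees phases.

\begin{prop}\label{cone.prop}
Let $\alpha,a,b$ be real numbers with $a\ge0$ and $a^2+b^2\le1$, and set $S_j:=R_je^{-ij\alpha}$.
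Then
$$
\Re\big((6.4-5.4a)S_1+(3.2a-2)S_2-aS_3\big)-b\,\Im\big(3.4S_1-3.2S_2+S_3\big)
\le1.50058-1.03865a.
$$
\end{prop}

\begin{proof}
Consider
\begin{align*}
W(\theta)&:=4(1-\cos\theta)(0.6-\cos\theta)(1+a\cos\theta+b\sin\theta)\\
&\phantom{:}=(4.4-3.2a)-(6.4-5.4a)\cos\theta-(3.2a-2)\cos2\theta+a\cos3\theta\\
&\qquad+b\,(3.4\sin\theta-3.2\sin2\theta+\sin3\theta).
\end{align*}
With $\theta_0:=\arccos0.6=0.9272952\ldots$, we have $W\le0$ for $|\theta|\le\theta_0$ and $W\ge0$
elsewhere. The sines of $\theta_0$, $2\theta_0$, $3\theta_0$ are $0.8$, $0.96$, $0.352$, so
$$
\av{\min(W,0)}=-\frac4\pi\Big(1.04-1.1\,\theta_0+a\big(0.8\,\theta_0-\tfrac{272}{375}\big)\Big).
$$
Apply \eqref{markov.eq} to $W(\theta-\alpha)$. It shows that the left side of the asserted
inequality is at most
$$
\tfrac13(4.4-3.2a)-\tfrac43\av{\min(W,0)}=(1.5005777\ldots)-(1.0386505\ldots)\,a. \qedhere
$$
\end{proof}

\begin{cor}\label{cone.cor}
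We have
\begin{align}
3.2d_1-d_2&\le0.75029,\label{D.eq}\\
1.854\rho_1+1.060\rho_2-1.093\sigma_2+0.842\rho_3-0.538\sigma_3&\le0.5357,\label{T1.eq}\\
1.347\rho_1+0.174\rho_2-1.307\sigma_2+0.366\rho_3-0.930\sigma_3&\le0.4879,\label{T2.eq}\\
1.185\rho_1-0.329\rho_2-1.217\sigma_2-0.056\rho_3-0.998\sigma_3&\le0.4754.\label{T3.eq}
\end{align}
\end{cor}

\begin{proof}
For \eqref{D.eq}, take $a=b=0$ and $\alpha=\arg R_1$ in Proposition~\ref{cone.prop}, and note that
$\Re S_2\le d_2$.

For the other three, substitute $(R_1,R_2,R_3)=(F_1^2,-F_2^2,F_3^2)$ and use the parameters below.
The table lists the resulting coefficients and right sides to five decimal places.
\begin{center}\small
\begin{tabular}{ccc|rrrrrr|c}
$\alpha$&$a$&$b$&$\rho_1$&$\sigma_1$&$\rho_2$&$\sigma_2$&$\rho_3$&$\sigma_3$&bound\\ \hline
$42^\circ$&$.93$&$.365$&$1.85444$&$-.00018$&$1.05958$&$-1.09274$&$.84193$&$-.53784$&$.53464$\\
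$33^\circ$&$.976$&$.2158$&$1.34697$&$-.00013$&$.17401$&$-1.30697$&$.36582$&$-.93023$&$.48686$\\
$26^\circ$&$.988$&$.153$&$1.18508$&$-.00078$&$-.32934$&$-1.21678$&$-.05576$&$-.99822$&$.47439$
\end{tabular}
\end{center}
In passing to \eqref{T1.eq}--\eqref{T3.eq}, the pair of coefficients of each $(\rho_j,\sigma_j)$
moves a Euclidean distance less than $0.001$. Since $|F_j^2|<\frac13$, each left side changes by
less than $0.001$, and we have raised the right sides by at least that much.
\end{proof}

\subsection{The Main Bound}\label{main.section}

We now eliminate every variable except $y_2$ and $y_3$. Define
\begin{align*}
Q_1&:=0.0612-1.676\,y_2^2,\\
Q_2&:=-0.1467+1.8484\,y_2^2-3.2685\,y_2y_3+0.5249\,y_3^2,\\
Q_3&:=0.0094+0.6918\,y_2+0.2845\,y_3-2.2423\,y_2^2-0.1742\,y_2y_3-1.3956\,y_3^2,\\
Q_4&:=-0.1966+1.0535\,y_2+0.6099\,y_3-1.3888\,y_2^2-0.6697\,y_2y_3-1.0096\,y_3^2,\\
Q_5&:=-0.3508+1.2594\,y_2+0.8672\,y_3-1.0495\,y_2^2-0.9761\,y_2y_3-0.5572\,y_3^2.
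\end{align*}

\begin{prop}\label{five.prop}
If $f$ is admissible, then $Q_k(y_2,y_3)\le0.0004$ for $1\le k\le5$.
\end{prop}

\begin{proof}
For each row of Table~\ref{mult.table}, take the inequality named in the second column (if any),
and add to it $\omega$ times \eqref{B.eq}, $\mu$ times \eqref{L.eq}, and $\nu$ times \eqref{D.eq}.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|ccc|ccc}
$k$&inequality&$\omega$&$\mu$&$\nu$&$n_1$&$n_2$&$n_3$\\ \hline
1&\eqref{A.eq}&2.592&3.2&0.4&1.408&0.58&1.082\\
2&none&4.68&5&0.75&2.63&1.36&0.82\\
3&\eqref{T1.eq}&2.43&3&0.52&1.36&0.6&0.3\\
4&\eqref{T2.eq}&1.62&2&0.38&0.911&0.52&0.25\\
5&\eqref{T3.eq}&1.62&2&0.33&0.909&0.45&0.45
\end{tabular}
\caption{The multipliers\label{mult.table}}
\end{table}

In the sum, the coefficient of $X$ is $h:=\omega+0.81\mu>0$. The coefficient of $Y$ is
$\eta:=\omega-0.81\mu$, which is $0.63$ in row~2 and $0$ in the other rows. We may thus replace $X$
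and $Y$ by their lower bounds from Lemmas~\ref{even.lem} and~\ref{odd.lem}. We also use
$$
\omega d_j^2\ge n_jd_j-\frac{n_j^2}{4\omega}\qquad(j=1,2,3).
$$
After expressing $d_j,\rho_j,\sigma_j$ in terms of $x_j$ and $y_j$, we arrive at
\begin{equation}\label{master.eq}
K+h\Big(u^2+\frac{v^2}2+\frac{w^2}3\Big)+\sum_{j=1}^3\big(c_jx_j^2+e_jy_j^2\big)
-2q_2x_2y_2-2q_3x_3y_3+\eta\Y\le0,
\end{equation}
with the coefficients in Table~\ref{coef.table}. These entries are exact, except for the rounded
constant
$$
K=\tfrac h2\log2-\tau-0.23763\,\omega-0.06915\,\mu-0.75029\,\nu-\frac{n_1^2+n_2^2+n_3^2}{4\omega}.
$$
Here $\tau$ is the right side of the inequality named in Table~\ref{mult.table}, and $\tau=0$ in
row~2.

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{c|r|r|rrr|rrr|rr}
$k$&$K$&$h$&$c_1$&$c_2$&$c_3$&$e_1$&$e_2$&$e_3$&$q_2$&$q_3$\\ \hline
1&$.026062$&$5.184$&$.192$&$-.556$&$.436$&$0$&$-1.676$&$0$&$0$&$0$\\
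2&$.500797$&$8.73$&$-1.75$&$-2.105$&$-.79$&$3.08$&$-1.04$&$-.48$&$0$&$0$\\
3&$-.262978$&$4.86$&$1.188$&$-.3$&$.302$&$0$&$-1.97$&$-1.322$&$1.093$&$.538$\\
4&$-.352820$&$3.24$&$1.014$&$-.646$&$.056$&$0$&$-.694$&$-.636$&$1.307$&$.930$\\
5&$-.313370$&$3.24$&$.69$&$-1.169$&$-.166$&$0$&$-.211$&$-.014$&$1.217$&$.998$
\end{tabular}
\caption{The coefficients in Eq.~\eqref{master.eq}\label{coef.table}}
\end{table}

Substitute Eq.~\eqref{uvw.eq} into \eqref{master.eq}. The terms that do not involve $u,v,w$ add up
to
$$
E:=K+\frac{c_1}4+\frac{c_2+c_3}{16}+\frac{q_2y_2+q_3y_3}2+\sum_{j=1}^3e_jy_j^2+\eta\Y,
$$
and the other terms are
\begin{multline*}
\Big(h+\frac{c_1}4+c_2+\frac{9c_3}{64}\Big)u^2+\Big(\frac h2+\frac{c_2+9c_3}{16}\Big)v^2
+\Big(\frac h3+\frac{c_3}{64}\Big)w^2\\
+\frac{8c_2+9c_3}{16}\,uv+\frac{3c_3}{32}\,uw+\frac{3c_3}{16}\,vw
+\Big(\frac{c_1-c_2}2-\frac{3c_3}{16}-2q_2y_2-\frac{3q_3y_3}4\Big)u\\
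-\Big(\frac{c_2+3c_3}8+\frac{q_2y_2+3q_3y_3}2\Big)v-\Big(\frac{c_3}{16}+\frac{q_3y_3}4\Big)w.
\end{multline*}
Complete the square in $w$, then in $v$, then in $u$. In every row the three squares have positive
coefficients, so the last display is at least $-Z_k$. Up to rounding, $Z_k$ is as follows; each
denominator is four times the coefficient of the corresponding square.
{\small
\begin{align*}
Z_1&\doteq\frac{.02725^2}{6.9393}+\frac{.09336^2}{11.2061}+\frac{.29201^2}{18.9479},\\[1mm]
Z_2&\doteq\frac{.04938^2}{11.5906}+\frac{.56064^2}{15.1487}+\frac{.43719^2}{23.7106},\\[1mm]
Z_3&\doteq\frac{(.01888+.1345y_3)^2}{6.4989}+\frac{(.07542+.5465y_2+.80466y_3)^2}{10.3225}
 +\frac{(.68782-2.18395y_2-.39931y_3)^2}{19.5972},\\[1mm]
Z_4&\doteq\frac{(.0035+.2325y_3)^2}{4.3235}+\frac{(.05977-.6535y_2-1.39387y_3)^2}{6.4444}
 +\frac{(.82492-2.67312y_2-.82304y_3)^2}{11.3687},\\[1mm]
Z_5&\doteq\frac{(.01038-.2495y_3)^2}{4.3096}+\frac{(.20852-.6085y_2-1.50060y_3)^2}{5.8134}
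 +\frac{(1.00935-2.57596y_2-1.10038y_3)^2}{8.5640}.
\end{align*}}%
Thus $E-Z_k\le0$ in each row. The variable $y_1$ occurs only in row~2, where it contributes
$$
8.69\,y_1^2-(13.44\,y_2-7.36\,y_3)\,y_1\ge-\frac{(13.44\,y_2-7.36\,y_3)^2}{34.76}.
$$

We are left, in each row, with a nonpositive value of a quadratic polynomial in $y_2$ and $y_3$.
On expanding, each coefficient of this polynomial is found to be within $0.0001$ of the
corresponding coefficient of $Q_k$. Since $|y_2|,|y_3|<0.55$, the two polynomials differ by less
than $0.0001\,(1+2\cdot0.55+3\cdot0.55^2)<0.0004$.
\end{proof}

\subsection{The Full Bound}\label{full.section}

All that remains is a problem in plane geometry.

\begin{lem}\label{cover.lem}
At every point $(y_2,y_3)$ with $0\le y_2\le0.55$ and $|y_3|\le0.55$, at least one of
$Q_1,\dots,Q_5$ exceeds $0.0004$.
\end{lem}

\begin{proof}
If $y_2\le0.19$, then $Q_1\ge0.0612-1.676\cdot0.19^2>0.0006$. It remains to treat the rectangle
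$[0.19,0.55]\times[-0.55,0.55]$. We use seven of its points; the entries below are lower bounds for
the values of the polynomials there.
\begin{center}
\begin{tabular}{l|cccc}
&$Q_2$&$Q_3$&$Q_4$&$Q_5$\\ \hline
$P_1=(0.19,\,-0.125)$&0.005&0.006&&\\
$P_2=(0.32,\,0.03)$&0.011&0.006&0.009&\\
$P_3=(0.42,\,0.13)$&0.009&&0.026&0.043\\
$P_4=(0.55,\,0.24)$&0.011&&&0.071\\
$P_5=(0.55,\,0.55)$&&&&0.037\\
$P_6=(0.19,\,0.55)$&&&&0.056\\
$P_7=(0.19,\,0.3)$&&0.009&0.007&0.004
\end{tabular}
\end{center}

The broken line $P_1P_2P_3P_4$ runs from the left side of the rectangle to the right side. Its
segments have slopes $s$ between $0.8$ and $1.2$, and for these slopes
$1.8484-3.2685s+0.5249s^2<0$. So $Q_2$ is concave on each segment, and it is at least $0.005$ on
the whole broken line. Throughout the rectangle we have
$\partial Q_2/\partial y_3=-3.2685y_2+1.0498y_3<0$. Hence $Q_2\ge0.005$ below the broken line as
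well.

The part of the rectangle above the broken line is the union of the triangle $P_1P_2P_7$, the
triangle $P_2P_3P_7$, and the pentagon $P_3P_4P_5P_6P_7$. The quadratic parts of $Q_3$, $Q_4$, and
$Q_5$ are negative definite, so these polynomials are concave. By the table, they are at least
$0.004$ at the vertices of the first, second, and third polygon respectively. They are therefore at
least $0.004$ on those polygons.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{conv.thm}]
If the theorem is false, Lemma~\ref{smooth.lem} supplies an admissible function $f$. The function
$f(-t)$ is also admissible, and passing to it changes the sign of every $y_j$. We may therefore
assume that $y_2\ge0$. By Lemma~\ref{simple.lem}, the point $(y_2,y_3)$ lies in the region of
Lemma~\ref{cover.lem}. This contradicts Proposition~\ref{five.prop}.
\end{proof}

\begin{cor}\label{scaled.cor}
If $\phi$ is nonnegative, integrable, and supported on an interval of length $\ell$, then
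$\|\phi\ast\phi\|_\infty\ge\frac2{3\ell}\|\phi\|_1^2$.
\end{cor}

\begin{proof}
We may assume that the interval is centered at $0$ and that $\|\phi\|_1=1$. Apply
Theorem~\ref{conv.thm} to $2\ell\,\phi(2\ell t)$, whose autoconvolution is
$2\ell\,(\phi\ast\phi)(2\ell t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Delta.thm}]
If $\phi$ is the indicator function of $A\subseteq[0,1)$, then
$\phi\ast\phi(c)=\lambda(A\cap(c-A))$. So part (i) follows from Corollary~\ref{scaled.cor} with
$\ell=1$ and the definition \eqref{De.def}. Part (ii) follows because $\frac23\e^2>2\e-1$ for
$\e<\frac12(3-\sqrt3)$.
\end{proof}

\subsection{The Choice of Parameters}\label{choice.section}

This section is only motivation, and the proof does not depend on it. The lower bounds in
Section~\ref{support.section} are small only when $(x_1,x_2,x_3)$ is fairly near
$(\frac12,-\frac14,-\frac14)$ and $y_3$ is near $1.75y_2-1.44y_1$. Since $x_1^2$ is then about
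$\frac14$ and $d_1$ is at most about $0.3$, the function $r$ must be concentrated. The
configurations that are hardest to exclude have $r$ close to $\frac43$ on two nearby arcs, which
together fill most of an arc of length $2\theta_0$. The test function in
Proposition~\ref{cone.prop} is designed for this shape, with $\alpha$ marking the center of the
arc.

The sign of $y_2$ is used when we apply \eqref{T1.eq}--\eqref{T3.eq}, which are not invariant under
reflection. A single convex relaxation cannot profit from them in this way, because it admits the
average of a configuration and its mirror image. The inequality for $Q_1$ separates the two images
by keeping $y_2$ away from $0$.

We chose $a$ and $b$ to make the coefficient of $\sigma_1$ almost vanish, and, except in row~2, we
chose $n_1$ to make $e_1$ vanish. This removes $y_1$ and leaves a problem in the plane. The other
parameters were adjusted by trial until the five regions overlapped.

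\section{Upper Bounds for $R(g,n)$}\label{Bg.section}

We pass from functions to sets of integers in the same way as \cite[Proposition 3.1]{MO07}.

\begin{cor}\label{R.cor}
For all positive integers $g$ and $n$, we have $R(g,n)\le\sqrt{3gn/2}$.
\end{cor}

\begin{proof}
Let $S\subseteq\{1,\dots,n\}$ be a $B^\ast[g]$ set, and let $\phi$ be the indicator function of
$\bigcup_{s\in S}[s-1,s)$. The function $\phi\ast\phi$ is linear between consecutive integers. Its
value at an integer $m$ is the number of pairs in $S\times S$ with sum $m+1$. Hence
$\|\phi\ast\phi\|_\infty\le g$, and Corollary~\ref{scaled.cor} gives $g\ge\frac2{3n}|S|^2$.
\end{proof}

If unordered representations are counted instead, one obtains the $B_2[g]$ sets. Each of these is a
$B^\ast[2g]$ set, so a $B_2[g]$ subset of $\{1,\dots,n\}$ has at most $\sqrt{3gn}$ elements. For the
smallest values of $g$, the asymptotic bounds of Green \cite{Green} and White \cite{White.L2} remain
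stronger.

\section{Some Remaining Questions}

\subsection{The Value of $\De$}

The main open problem is to find $C$. Cilleruelo, Ruzsa, and Vinuesa \cite{CRV} showed that
$\sqrt{2/C}$ is the asymptotic constant for $R(g,n)/\sqrt{gn}$ when $n$ and then $g$ tend to
infinity. Together with \cite[Theorem 1.1 and Proposition 3.1]{MO07}, this implies that
$\De/\e^2\to C/2$ as $\e\to0^+$. So this limit lies between $\frac23$ and $0.7515$. The value
$\frac\pi4$ proposed in \cite[Conjecture 4.1]{MO07} was already excluded by the examples of
\cite{MV}. We have not been able to decide whether the limit is at least $\frac34$.

At the other end of the range, let $\e_0$ be the least $\e$ for which $\De=2\e-1$.
Theorem~\ref{Delta.thm}(ii) and \cite[Theorem 1.2(i)]{MO07} give $0.6339<\e_0\le0.6875$, and the
exact value is unknown.

\subsection{Artifacts of the Proof}

We have no reason to think that $\frac43$ is special. The argument uses the phases of only three
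coefficients, and Lemmas~\ref{even.lem} and~\ref{odd.lem} extend to any number of them. A version
with more coefficients should give a larger constant, but the covering in Lemma~\ref{cover.lem}
would probably have to be replaced by a computer search in higher dimension.

Two pieces of information were not used at all. One is that $f$ itself is nonnegative. The other is
that a set of measure $\e$ gives a density bounded by $2/\e$, which should help when $\e$ is large.
By contrast, the inequality $\|\ff\|_2^2\le\ffi\|\ff\|_1$ in Lemma~\ref{tail.lem} cannot be
improved by a universal factor, as Crmari\'c, Kova\v c, and Rup\v ci\'c \cite{CKR} have recently
shown. It would be interesting to know how much it can be improved for those $f$ that come close to
attaining~$C$.

\end{document}
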